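\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{A direct proof that $L^\infty(\mathbb T^2)\rtimes\mathrm{SL}(2,\mathbb Z)$ is solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\begin{abstract}
We give a short proof of Ozawa's theorem that
$L^\infty(\T^2)\rtimes\SL(2,\Z)$ is solid.
A conditional expectation onto the relative commutant of a diffuse
subalgebra is obtained by averaging over the projective line,
without the approximation theory of $C^*$-algebras.
\end{abstract}
\maketitle

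\section{Introduction}
Let $\G=\SL(2,\Z)$ and $G=\Z^2\rtimes\G$, with product
$(a,h)(v,g)=(a+hv,hg)$. The Fourier transform identifies the group
von Neumann algebra of $G$ with the crossed product
$L^\infty(\T^2)\rtimes\SL(2,\Z)$ of the linear action on the torus.
A finite von Neumann algebra $M\subset\B(H)$ is \emph{solid} if,
whenever $A\subset M$ is a diffuse von Neumann subalgebra,
$A'\cap M$ is amenable, that is, the range of a conditional
expectation on $\B(H)$. This note gives a new proof of the following
result of Ozawa \cite{example}.

\begin{thm*}
$L^\infty(\T^2)\rtimes\SL(2,\Z)$ is a solid von Neumann algebra.
\end{thm*}

The earlier proofs have two stages. The first shows that $G$ is
bi-exact. In \cite{example} this takes a diagonal argument and the
tensor norm computations of \cite[Section 4]{kurosh}; see
\cite{deprez,jolissaint} for extensions. Chifan and Sinclair
\cite[Appendix B]{cs} give a more elementary argument using arrays.
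The second stage invokes the general theorem that bi-exact groups have
solid von Neumann algebras. Its proofs rest on local reflexivity or
exactness \cite{solid,bo}, on nuclearity of a crossed product
\cite[Section 3]{bc}, or on a weak form of nuclearity \cite{dp}.

We replace the first stage by one formula, and the second by a direct
construction of the conditional expectation. No tensor norm, lifting
theorem or extension theorem is needed. Beyond basic facts on finite
von Neumann algebras, we use only the classical amenability of the
action on the projective line. Write $\Prob(\G)\subset\ell_1(\G)$ for
the probability measures on $\G$, and $(s\mu)(g)=\mu(s^{-1}g)$.

\begin{defn}
An action of $\G$ on a compact space $X$ is \emph{amenable} if there
are norm continuous maps $\mu_n\colon X\to\Prob(\G)$, $n\in\N$, with
\begin{equation}\label{eq:amen}
\sup_{\xi\in X}\|s\mu_n(\xi)-\mu_n(s\xi)\|_1\longrightarrow0
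\quad\text{for each }s\in\G.
\end{equation}
\end{defn}

From now on $X$ is the circle of lines through the origin in $\R^2$.
The action of $\G$ on $X$ is amenable \cite[Theorem 5.4.1]{bo};
the short proof is recalled in the Remark at the end.
We let $G$ act on $X$ through $\G$, and on $C(X)$ by
$(sf)(\xi)=f(s^{-1}\xi)$.

\begin{prop*}
There is a unital positive linear map $f\mapsto\tilde f$ from $C(X)$
to $\ell_\infty(G)$ such that, for all $f\in C(X)$ and $s,t\in G$,
\[
\lim_{x\to\infty}\bigl|\tilde f(sxt)-\widetilde{s^{-1}f}(x)\bigr|=0.
\]
\end{prop*}

Several ingredients are borrowed. Sending a vector of $\Z^2$ to its
direction in $X$ is the key idea of \cite{example}, and attaching a
boundary point to a large matrix is standard (cf.\ \cite{skandalis}).
Our formula interpolates between the two, and its closest precedent is
the direct sum of two arrays in \cite{cs}. In Section 3, the use of
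unitaries of $A$ to kill compact operators comes from \cite{solid},
and the $2$-norm estimate in Step 1 is of the kind used in
\cite{bc,dkp}. Step 3 adapts the averaging arguments of Schwartz
\cite{schwartz} and Zimmer \cite{zimmer}.

\section{Proof of Proposition}
Let $[v]\in X$ be the line through $v\in\R^2$, with $[0]$ chosen
arbitrarily. For $g\in\G$, let $\|g\|\geq\sqrt2$ be its
Hilbert--Schmidt norm and $c(g)$ a longest column of $g$.
For $x=(v,g)\in G$, put
\[
\|x\|=\|g\|+|v|,\qquad w(x)=\frac{\log\|g\|}{\log\|x\|}\in(0,1],
\]
and define
\[
\tilde f(x)=w(x)\,f([c(g)])+(1-w(x))\,f([v]).
\]
The map $f\mapsto\tilde f$ is linear, unital and positive.

Fix $s=(a,h)$ and $t=(b,k)$; the constants implied by $O$ and $\asymp$
depend only on them. We have
\[
sxt=(v',g'),\qquad v'=a+hv+hgb,\qquad g'=hgk.
\]
Thus $\|g'\|=O(\|g\|)$ and $\|sxt\|=O(\|x\|)$, and the reverse bounds
follow on using $s^{-1}$ and $t^{-1}$. So the numerator and denominator
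of $w$ change by $O(1)$, and $w(sxt)-w(x)\to0$ as $x\to\infty$.
It remains to see that
\[
w(x)\bigl(f([c(g')])-f(h[c(g)])\bigr)
\quad\text{and}\quad
(1-w(x))\bigl(f([v'])-f(h[v])\bigr)
\]
tend to $0$. Let $\varepsilon>0$. Each product is at most
$2\varepsilon\|f\|$ in modulus wherever its weight is below
$\varepsilon$. As $f$ is uniformly continuous, it suffices to show that
elsewhere the angle between its two lines tends to $0$.

Where $w(x)\geq\varepsilon$, we have
$\|g\|\geq\|x\|^\varepsilon\to\infty$. The vectors $c(g')=hgke_i$ and
$hc(g)=hge_j$ have length $\asymp\|g\|$, and their determinant is
$\det(ke_i,e_j)=O(1)$. So the sine of the angle between them is
$O(\|g\|^{-2})$.

Where $1-w(x)\geq\varepsilon$, we have
$|v|/\|g\|\geq\|x\|^\varepsilon-1\to\infty$. Since
$|v'-hv|=O(\|g\|)$ and $|hv|\asymp|v|$, the angle between $v'$ and $hv$
tends to $0$.
\hspace*{\fill}$\Box$

\section{Proof of Theorem}
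Let $\lambda$ and $\rho$ be the left and right regular representations
of $G$, and let $\ell_\infty(G)$ act on $\ell_2(G)$ by multiplication.
We realize the group von Neumann algebra as
$M=\rho(G)''=\lambda(G)'$, with tracial $2$-norm
$\|a\|_2=\|a\delta_1\|$. Limits of bounded sequences of operators are
taken in the weak operator topology along a fixed free ultrafilter
$\omega$ on $\N$.

Let $A\subset M$ be diffuse, and put $Q=A'\cap M$ and
$N=\lambda(\Z^2)'\supset M$. Averaging over the abelian group $\Z^2$
gives a conditional expectation $E\colon\B(\ell_2(G))\to N$, and there
is a trace preserving one $E_Q\colon M\to Q$. We will construct a
completely positive map $\Psi\colon N\to M$ which is the identity on
$Q$. Then $E_Q\circ\Psi\circ E$ is a conditional expectation onto $Q$,
and Theorem follows.

\medskip\noindent
\textbf{Step 1.} \emph{There is a unital positive linear map
$\theta\colon C(X)\to Q'\cap N$ with
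$\lambda_s\theta(f)\lambda_s^*=\theta(sf)$ for all $s\in G$.}

As $A$ is diffuse, it contains unitaries $u_n$ tending weakly to $0$.
Put
\[
\Theta(T)=\lim_{n\to\omega}u_n^*Tu_n,\qquad\theta(f)=\Theta(\tilde f).
\]
The map $\Theta$ is unital and positive and vanishes on compact
operators. It is a bimodule map over $A'$, which contains $\lambda(G)$
and $Q$. By Proposition, the operators
$\lambda_s\tilde f\lambda_s^*-\widetilde{sf}$ and $[\tilde f,\rho_t]$
are compact for $s,t\in G$. The first fact gives the equivariance of
$\theta$. In particular $\theta(f)\in N$, because $\Z^2$ acts trivially
on $X$. The second gives $\Theta([\tilde f,a])=0$ for $a$ in the span
of $\rho(G)$.

For any $a\in M$ and $x\in G$ we have
$\|au_n\delta_x\|=\|\lambda_xau_n\delta_1\|=\|a\|_2$, and likewise for
$a^*$. Hence
\[
\bigl|\langle\Theta([\tilde f,a])\delta_x,\delta_y\rangle\bigr|
\le2\|\tilde f\|\,\|a\|_2\qquad(x,y\in G).
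\]
The span of $\rho(G)$ is $\|\cdot\|_2$-dense in $M$, so
$\Theta([\tilde f,a])=0$ for all $a\in M$. For $a\in Q$ this says that
$[\theta(f),a]=0$.

\medskip\noindent
\textbf{Step 2.} \emph{There is a bilinear map
$\Phi\colon C(X)\times N\to N$ such that}
\begin{enumerate}
\item[(i)] \emph{$\Phi(f,\,\cdot\,)$ is completely positive if $f\geq0$;}
\item[(ii)] \emph{$\Phi(f,a)=\theta(f)a$ if $a\in Q$.}
\end{enumerate}

Piecewise linear interpolation on the circle $X$ provides finite
continuous partitions of unity $(p_{m,i})_i$ and points $\xi_{m,i}$
such that $\sum_if(\xi_{m,i})p_{m,i}\to f$ uniformly as $m\to\infty$,
for every $f\in C(X)$. Put
\[
\Phi(f,T)=\lim_{m\to\omega}\sum_i f(\xi_{m,i})\,
\theta(p_{m,i})^{1/2}\,T\,\theta(p_{m,i})^{1/2}.
\]
The sums lie in $N$ and have norm at most $\|f\|\,\|T\|$, since
$\sum_i\theta(p_{m,i})=1$. Property (i) is clear, and (ii) holds
because $\theta(p_{m,i})^{1/2}$ commutes with $Q$.

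\medskip\noindent
\textbf{Step 3.} \emph{Averaging $\Phi$ over $\G$ produces $\Psi$.}

For $g\in\G$, put $\Phi_g(f,T)=\lambda_g\Phi(g^{-1}f,T)\lambda_g^*$.
This lies in $N$, as $\G$ normalizes $\Z^2$. Each $\Phi_g$ again
satisfies (i) and (ii), because $\theta$ is equivariant and $Q$
commutes with $\lambda_g$. Moreover,
\begin{equation}\label{eq:cov}
\lambda_s\Phi_g(f,T)\lambda_s^*=\Phi_{sg}(sf,T)\qquad(s,g\in\G).
\end{equation}
Let $T\in N$ with $0\le T\le1$; such operators span $N$.
For real $f$, properties (i) and (ii) give
$\pm\Phi_g(f,T)\le\Phi_g(|f|,T)\le\Phi_g(|f|,1)=\theta(|f|)$.
Therefore, for real functions $f_g\in C(X)$,
\begin{equation}\label{eq:sum}
\Bigl\|\sum_g\Phi_g(f_g,T)\Bigr\|\le\Bigl\|\sum_g|f_g|\Bigr\|_\infty.
\end{equation}
This holds first for finite sums, and then for series with
$\sum_g|f_g|$ uniformly convergent, the left-hand series converging in
norm.

Take $\mu_n$ as in \eqref{eq:amen} and put $f_{n,g}(\xi)=\mu_n(\xi)(g)$.
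By Dini's theorem, $\sum_gf_{n,g}=1$ uniformly. So
\[
\Psi_n(T)=\sum_{g\in\G}\Phi_g(f_{n,g},T)
\]
defines a completely positive map $\Psi_n\colon N\to N$. By (ii) it is
the identity on $Q$, and in particular unital. For $s\in\G$ and
$0\le T\le1$, \eqref{eq:cov} and \eqref{eq:sum} yield
\begin{align*}
\|\lambda_s\Psi_n(T)\lambda_s^*-\Psi_n(T)\|
&=\Bigl\|\sum_g\Phi_g(sf_{n,s^{-1}g}-f_{n,g},\,T)\Bigr\|\\
&\le\sup_{\xi\in X}\|s\mu_n(\xi)-\mu_n(s\xi)\|_1\longrightarrow0.
\end{align*}
Hence $\Psi(T)=\lim_{n\to\omega}\Psi_n(T)$ belongs to
$N\cap\lambda(\G)'=\lambda(G)'=M$ for every $T\in N$. The map $\Psi$
is completely positive and is the identity on $Q$, as required.
\hspace*{\fill}$\Box$

\begin{rem}
Here is the standard proof of \eqref{eq:amen}. Write $\SL(2,\R)=KP$,
where $K=\mathrm{SO}(2)$ and $P$ is the upper triangular subgroup.
Since $\G$ is discrete, there is a continuous function $\chi\geq0$ on
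$\SL(2,\R)$ with $\sum_{g\in\G}\chi(g^{-1}z)=1$ for all $z$. Since $P$
is solvable, Reiter's condition gives probability measures $\nu_n$ on
$P$ with $\|p\nu_n-\nu_n\|\to0$ uniformly for $p$ in compact sets.
We may take them invariant under the central element $-1$. Then
\[
\mu_n([ke_1])(g)=\int_P\chi(g^{-1}kp)\,d\nu_n(p)\qquad(k\in K)
\]
defines a map $X\to\Prob(\G)$, which is pointwise continuous and
hence norm continuous. Given $s\in\G$ and $\xi=[ke_1]$, write
$sk=k'p'$ with $k'\in K$ and $p'$ in the compact set $P\cap KsK$.
Then $s\xi=[k'e_1]$ and
$\|s\mu_n(\xi)-\mu_n(s\xi)\|_1\le\|p'\nu_n-\nu_n\|$, which tends to $0$
uniformly in $\xi$.
\end{rem}

\end{document}
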